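\documentclass[pre,preprint]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\newcommand{\cav}[1]{\langle\!\langle #1 \rangle\!\rangle}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathsf{M}}

\begin{document}

\title{Exact fluctuating hydrodynamics for inelastic hard spheres or disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Boltzmann-Langevin equation for the homogeneous cooling state of inelastic hard spheres or disks is reduced, with no closure approximation, to a finite set of Langevin equations that are local in time. The reduction holds at small wave number for every coefficient of restitution $\alpha$, and both the drift and the noise have convergent gradient expansions. Density, velocity, and energy suffice whenever the hydrodynamic modes are the slowest ones, which is proved for $\alpha$ close enough to $1$. The energy noise is found to be colored already at zero wave number, and its white part obeys a sum rule that the existing theory violates. For stable, weakly inelastic systems, the error made by truncating at any order is bounded uniformly in time. The Navier-Stokes order does not give correctly the first correction in $1-\alpha$ to the Landau-Lifshitz theory, while the fourth order does.
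\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

A dilute assembly of grains is commonly modeled as a gas of smooth hard spheres or disks that lose energy when they collide. Its hydrodynamics is built around the homogeneous cooling state (HCS) \cite{BDKS98,BD05}. Fluctuations about this state matter more than those of a molecular gas at equilibrium, because granular samples contain few particles and because the HCS amplifies perturbations of long wavelength.

The first theory of these fluctuations \cite{vNEBO97} added the Landau-Lifshitz noise \cite{LL} to the granular Navier-Stokes equations. Brey, Maynar, and Garc\'{\i}a de Soria later extended the Boltzmann-Langevin equation \cite{BZ69} to the HCS \cite{BMG09}, and obtained from it a complete set of fluctuating Navier-Stokes equations \cite{BMG11}. Their random forces are colored and break the fluctuation-dissipation relation. This theory is the basis of the recent calculation of structure factors and Casimir-like forces in Ref.\ \cite{JRK23}.

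The results of Ref.\ \cite{BMG11} rest on three approximations. The non-hydrodynamic part of the velocity correlations is dropped. The energy and the two fluxes are treated as left eigenfunctions of the linearized collision operator. A cross correlation between the random heat flux and the random energy loss is discarded after an estimate of its size. In addition, the decay of the kinetic modes is assumed, and the gradient expansion is cut at second order with no bound on the error. The last step is delicate, because gradients and inelasticity are not independent in a granular gas \cite{Go03}. A mode of wave number $k$ is stable only if $k^{2}$ is at least of order $1-\alpha$, so the discarded orders can compete with the inelastic corrections that are kept.

In this paper the three approximations and the truncation are removed. Exact Langevin equations are derived to all orders in the gradients, with a recursion that generates every coefficient. For arbitrary $\alpha$ they may involve finitely many fields besides the hydrodynamic ones, and near the elastic limit it is proved that they do not. In that regime an error bound is obtained for the truncation at each order. It is also shown that the fluctuating Navier-Stokes equations, even with their exact noise, miss a term of the same order as the violation of the fluctuation-dissipation relation.

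Several of the tools are borrowed. The convergence of the gradient expansion for the linearized elastic Boltzmann equation is classical \cite{McL65,EP75}, and Kogelbauer and Karlin \cite{KK23} used the spectral projection to close the equations for the average fields exactly. That suitable slow variables of a stochastic system are driven by white noise is known from normal form theory \cite{Ro08}. For weakly inelastic spheres, the spectral gap was established by Mischler and Mouhot \cite{MM09}, and the inhomogeneous problem was treated in Ref.\ \cite{ALT20}. The splitting of the collision operator used below is of the same type as theirs. None of these works deals with the noise of a granular gas.

The paper is organized as follows. Section \ref{s2} recalls the Boltzmann-Langevin equation, and the exact closed equations are derived in Sec.\ \ref{s3}. Their lowest orders are worked out in Sec.\ \ref{s4} for the velocity and in Sec.\ \ref{s5} for the energy. Section \ref{s6} deals with stable systems, and Sec.\ \ref{s7} summarizes the results and their limits. The technical proofs are given in four appendixes.

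\section{Boltzmann-Langevin equation for the homogeneous cooling state}
\label{s2}

Consider $N$ spheres ($d=3$) or disks ($d=2$) of mass $m$ and diameter $\sigma$, with number density $n$ and coefficient of normal restitution $0<\alpha\leq 1$. Let $\theta\equiv 1-\alpha$. The units are those of Ref.\ \cite{BMG11}: lengths are scaled with $(n\sigma^{d-1})^{-1}$, velocities ${\bm c}$ with $v_{0}=[2T_{H}(t)/m]^{1/2}$, where $T_{H}$ is the temperature of the HCS, and $ds=n\sigma^{d-1}v_{0}\,dt$. With ${\bm g}={\bm c}_{1}-{\bm c}_{2}$ and $g_{n}={\bm g}\cdot\widehat{\bm\sigma}$, the collision rule is
\begin{equation}
\label{2.1}
{\bm c}_{1}'={\bm c}_{1}-\frac{1+\alpha}{2}g_{n}\widehat{\bm\sigma},\qquad
{\bm c}_{2}'={\bm c}_{2}+\frac{1+\alpha}{2}g_{n}\widehat{\bm\sigma}.
\end{equation}
The change of a one-particle quantity in a collision is
\begin{equation}
\label{2.2}
\D\phi\equiv\phi({\bm c}_{1}')+\phi({\bm c}_{2}')-\phi({\bm c}_{1})-\phi({\bm c}_{2}).
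\end{equation}
Two averages are formed with the scaled distribution $\chi(c)$ of the HCS,
\begin{equation}
\label{2.3}
\langle\phi\rangle\equiv\int d{\bm c}\,\chi\phi,\qquad
\cav{F}\equiv\int d{\bm c}_{1}\int d{\bm c}_{2}\,\chi(c_{1})\chi(c_{2})\int d\widehat{\bm\sigma}\,\Theta(g_{n})g_{n}F,
\end{equation}
where $\Theta$ is the step function. Constants $B_{l}$ are defined by $\int d\widehat{\bm\sigma}\,\Theta(g_{n})g_{n}^{l}=B_{l}g^{l}$.

The distribution $\chi$ satisfies $\langle 1\rangle=1$, $\langle c^{2}\rangle=d/2$, and, for any $\phi$,
\begin{equation}
\label{2.4}
\cav{\D\phi}+\zeta_{0}\langle{\bm c}\cdot\partial_{\bm c}\phi\rangle=0,\qquad
\zeta_{0}=\frac{1-\alpha^{2}}{2d}\cav{g_{n}^{2}}.
\end{equation}
Here $\chi$ is any positive isotropic solution that is smooth and decays, with its gradient, faster than any power. Its existence is proved for spheres in Ref.\ \cite{MM06}, Theorem 1.1. For disks it is taken as part of the formulation of the problem. Uniqueness is not needed. For $\alpha=1$, $\chi$ is the Maxwellian $\chi_{M}$, and $\cav{1}=\overline{\nu}\equiv(d-1)\sqrt{2\pi}$, $\cav{g_{n}^{2}}=2\overline{\nu}$, $\cav{g_{n}^{4}}=8\overline{\nu}$.

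Let $\delta\widetilde{F}({\bm k},{\bm c},s)$ be the Fourier transform of the scaled fluctuation of the distribution function in a system of scaled volume $\widetilde{V}$. Take ${\bm k}$ along the $x$ axis and define
\begin{equation}
\label{2.5}
Y[\phi](s)\equiv\frac{\sqrt{N}}{\widetilde{V}}\int d{\bm c}\,\phi({\bm c})\,\delta\widetilde{F}({\bm k},{\bm c},s).
\end{equation}
The Boltzmann-Langevin equation of Ref.\ \cite{BMG09} reads
\begin{equation}
\label{2.6}
\partial_{s}Y[\phi]=Y[L_{k}\phi]+S[\phi],\qquad L_{k}\equiv L-ikc_{x},
\end{equation}
where $L$ is the transpose of the linearized Boltzmann operator,
\begin{equation}
\label{2.7}
L\phi({\bm c}_{1})=\int d{\bm c}_{2}\,\chi(c_{2})\int d\widehat{\bm\sigma}\,\Theta(g_{n})g_{n}\D\phi+\frac{\zeta_{0}}{2}{\bm c}_{1}\cdot\partial_{{\bm c}_{1}}\phi.
\end{equation}
The noise $S$ has zero mean and is uncorrelated with the past. Denoting the stochastic average by $\langle\cdots\rangle_{H}$,
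\begin{equation}
\label{2.8}
\langle S[\phi](s)\,S[\psi]^{*}(s')\rangle_{H}=\Gamma(\phi,\psi^{*})\,\delta(s-s'),
\end{equation}
\begin{equation}
\label{2.9}
\Gamma(\phi,\psi)=-\langle\phi L\psi\rangle-\langle\psi L\phi\rangle+T(\phi,\psi),
\end{equation}
\begin{equation}
\label{2.10}
T(\phi,\psi)\equiv\cav{\phi({\bm c}_{1}')\psi({\bm c}_{2}')-\phi({\bm c}_{1})\psi({\bm c}_{2})}.
\end{equation}
The symmetric form $T$ is the source of velocity correlations and vanishes for $\alpha=1$. It is the term partly neglected in Ref.\ \cite{BMG11}.

Keeping $T$ actually simplifies the noise. Let $\phi_{+}\equiv\phi({\bm c}_{1})+\phi({\bm c}_{2})$. Equation (\ref{2.4}) applied to $\phi\psi$ gives
\[
2\langle\phi L\psi\rangle+2\langle\psi L\phi\rangle=\cav{\phi_{+}\D\psi+\psi_{+}\D\phi-\D(\phi\psi)},
\]
while $2T=\cav{(\phi_{+}+\D\phi)(\psi_{+}+\D\psi)-\phi_{+}\psi_{+}-\D(\phi\psi)}$. Therefore
\begin{equation}
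\label{2.11}
\Gamma(\phi,\psi)=\tfrac{1}{2}\cav{\D\phi\,\D\psi}.
\end{equation}
This is the shot noise of independent collisions, familiar for molecular gases \cite{LK76}.

The functions $\phi$ are taken in the space $X_{q}$ of continuous functions that are $o(c^{q})$ at infinity, with norm $\|\phi\|=\sup|\phi|/(1+c^{q})$. The choice $q=4$ is enough, with $q$ raised by one in formulas that contain a factor $c_{x}$. By Eq.\ (\ref{2.11}), $|\Gamma(\phi,\psi)|\leq C\|\phi\|\,\|\psi\|$, where $C$ denotes a constant that may change from line to line. The initial fluctuations are only required to satisfy $\langle|Y[\phi](0)|^{2}\rangle_{H}\leq C\|\phi\|^{2}$.

\section{Closed equations for the fluctuating fields}
\label{s3}

The scaled density, velocity, and energy fluctuations are
\begin{equation}
\label{3.1}
\delta\rho=Y[1],\qquad\delta{\bm\omega}=Y[{\bm c}],\qquad\delta\epsilon=Y[a_{E}],\qquad a_{E}\equiv\frac{2c^{2}}{d}.
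\end{equation}
The hydrodynamic modes at $k=0$ are known \cite{BD05}. Written as functionals, they are
\begin{equation}
\label{3.2}
\xi_{1}[\phi]=\langle\phi-{\bm c}\cdot\partial_{\bm c}\phi\rangle,\qquad
{\bm\xi}_{2}[\phi]=\langle\partial_{\bm c}\phi\rangle,\qquad
\xi_{3}[\phi]=\langle{\bm c}\cdot\partial_{\bm c}\phi\rangle,
\end{equation}
where the derivatives can be moved onto $\chi$. They obey $\xi_{\beta}[L\phi]=\lambda_{\beta}\xi_{\beta}[\phi]$, with $\lambda_{1}=0$, $\lambda_{2}=\zeta_{0}/2$, and $\lambda_{3}=-\zeta_{0}/2$.

The following properties are proved in Appendixes \ref{ApA} and \ref{ApB}.
\begin{itemize}
\item[(A)] For every $0<\alpha\leq1$, the spectrum of $L$ with real part at least $-\zeta_{0}/2$ consists of eigenvalues of finite total multiplicity $n_{s}\geq d+2$. Its spectral projection $P_{0}$ extends to projections $P_{k}$ of rank $n_{s}$ that commute with $e^{sL_{k}}$. There are $k_{0}>0$ and $\gamma>\zeta_{0}/2$ such that $P_{k}$ and $e^{sL_{k}}$ are analytic for complex $|k|\leq k_{0}$, and
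\begin{equation}
\label{3.3}
\|e^{sL_{k}}(1-P_{k})\|\leq Ce^{-\gamma s}.
\end{equation}
\item[(B)] There is $\alpha_{0}<1$ such that $n_{s}=d+2$ for $\alpha_{0}<\alpha\leq1$. In this interval $k_{0}$, $\gamma$, and $C$ can be chosen independent of $\alpha$, and
\begin{equation}
\label{3.4}
|T(\phi,\psi)|\leq C\theta\,\|\phi\|\,\|\psi\|.
\end{equation}
As $\alpha\rightarrow1$, $\chi\rightarrow\chi_{M}$ in $L^{1}$ with any polynomial weight, and $e^{sL_{k}}\phi$ and $P_{k}\phi$ converge in norm to their elastic values.
\end{itemize}

Let $a$ be the column of functions $(1,{\bm c},a_{E})$. The matrix $\xi_{\beta}[P_{0}a]=\xi_{\beta}[a]$ is nonsingular, so the components of $P_{0}a$ are linearly independent. If $n_{s}>d+2$, append to $a$ functions from the range of $P_{0}$ until $P_{0}a$ is a basis of that range. After reducing $k_{0}$ if necessary, $P_{k}a$ is a basis of the range of $P_{k}$. Hence there is a unique matrix $\M(k)$, analytic in $k$, such that $P_{k}L_{k}a=\M P_{k}a$. Equivalently,
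\begin{equation}
\label{3.5}
j\equiv L_{k}a-\M a\qquad\text{satisfies}\qquad P_{k}j=0.
\end{equation}

For the fields $y\equiv Y[a]$, Eq.\ (\ref{2.6}) now gives
\begin{equation}
\label{3.6}
\partial_{s}y=\M(k)\,y+\mathcal{N},
\end{equation}
with $\mathcal{N}=S[a]+Y[j]$. The same equation, integrated in time, yields
\[
Y[j](s)=Y[e^{sL_{k}}j](0)+\int_{0}^{s}du\,S[e^{uL_{k}}j](s-u).
\]
By Eqs.\ (\ref{3.3}) and (\ref{3.5}), $\|e^{uL_{k}}j\|\leq Ce^{-\gamma u}$. Thus, apart from a transient of root mean square at most $Ce^{-\gamma s}$,
\begin{equation}
\label{3.7}
\mathcal{N}(s)=S[a](s)+\int_{0}^{\infty}du\,S[e^{uL_{k}}j](s-u).
\end{equation}
This random force is stationary even when the fields are unstable, and its correlations decay at least as $e^{-\gamma|s|}$. Equations (\ref{2.8}) and (\ref{2.11}) give its spectrum,
\begin{equation}
\label{3.8}
\int_{-\infty}^{\infty}ds\,e^{-i\Omega s}\langle\mathcal{N}_{\mu}(s)\mathcal{N}^{*}_{\mu'}(0)\rangle_{H}
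=\tfrac{1}{2}\cav{\D\Psi_{\mu}(k,i\Omega)\,[\D\Psi_{\mu'}(k,i\Omega)]^{*}},
\end{equation}
where $\mu$ and $\mu'$ label the fields and
\begin{equation}
\label{3.9}
\Psi(k,p)\equiv a+\int_{0}^{\infty}du\,e^{-pu}e^{uL_{k}}j.
\end{equation}
Equations (\ref{3.6})--(\ref{3.9}) are the exact fluctuating hydrodynamic equations. They can also be put in Markovian form. The variables $z=Y[P_{k}a]$ obey $\partial_{s}z=\M z+S[P_{k}a]$, with white noise, and $y-z$ relaxes at least at the rate $\gamma$.

The function $\Psi$ is analytic for $|k|\leq k_{0}$ and $\mathrm{Re}\,p>-\gamma$, and it is uniformly bounded for imaginary $p$. The gradient expansions
\begin{equation}
\label{3.10}
\M=\sum_{l\geq0}(-ik)^{l}\M^{(l)},\qquad\Psi=\sum_{l\geq0}(-ik)^{l}\Psi^{(l)}(p)
\end{equation}
therefore converge, uniformly in the frequency. From Eqs.\ (\ref{3.5}) and (\ref{3.9}), $(p-L_{k})\Psi=(p-\M)a$. Order by order,
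\begin{equation}
\label{3.11}
(p-L)\Psi^{(0)}=(p-\M^{(0)})a,\qquad
(p-L)\Psi^{(l)}=c_{x}\Psi^{(l-1)}-\M^{(l)}a.
\end{equation}

From here on it is supposed that $n_{s}=d+2$. This is guaranteed by (B) for $\alpha>\alpha_{0}$. For smaller $\alpha$, it is the usual hypothesis that the hydrodynamic modes are the slowest. Since $\gamma>\zeta_{0}/2$, one can set $p=\lambda_{\beta}$ in Eq.\ (\ref{3.11}) and apply $\xi_{\beta}$. The left hand sides vanish, and
\begin{equation}
\label{3.12}
\M^{(0)}\xi_{\beta}[a]=\lambda_{\beta}\xi_{\beta}[a],\qquad
\M^{(l)}\xi_{\beta}[a]=\xi_{\beta}[c_{x}\Psi^{(l-1)}(\lambda_{\beta})].
\end{equation}
Used alternately, Eqs.\ (\ref{3.12}) and (\ref{3.11}) generate the drift and the noise at every order. Their solutions involve the operator
\begin{equation}
\label{3.13}
\R_{p}\equiv\int_{0}^{\infty}ds\,e^{-ps}e^{sL}(1-P_{0}),
\end{equation}
which inverts $p-L$ on the functions annihilated by all the $\xi_{\beta}$.

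\section{Langevin equation for the velocity field}
\label{s4}

As $L_{k}1=-ikc_{x}$, the density obeys the continuity equation with no noise, at all orders. For the velocity, $L{\bm c}=\zeta_{0}{\bm c}/2$ and the recursion gives
\begin{equation}
\label{4.1}
\Psi_{i}^{(0)}=c_{i},\qquad\Psi_{i}^{(1)}=\R_{p}\Delta_{xi},\qquad\Delta_{ij}\equiv c_{i}c_{j}-\frac{c^{2}}{d}\delta_{ij}.
\end{equation}
Define
\begin{equation}
\label{4.2}
\eta(p)\equiv\xi_{2,y}[c_{x}\R_{p}\Delta_{xy}],\qquad
\eta\equiv\eta(\zeta_{0}/2),\qquad
\tau\equiv-\frac{1}{\eta}\left.\frac{d\eta(p)}{dp}\right|_{p=\zeta_{0}/2}.
\end{equation}
Here $\eta$ is the shear viscosity and $\tau$ is a mean relaxation time of the stress. To second order, Eq.\ (\ref{3.6}) and isotropy lead to
\begin{equation}
\label{4.3}
\left(\partial_{s}-\frac{\zeta_{0}}{2}\right)\delta{\bm\omega}+\frac{i{\bm k}}{2}\delta\epsilon
+\eta\left[k^{2}\delta{\bm\omega}+\frac{d-2}{d}{\bm k}({\bm k}\cdot\delta{\bm\omega})\right]={\bm W},
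\end{equation}
\begin{equation}
\label{4.4}
\langle W_{i}(s)W_{j}^{*}(0)\rangle_{H}=\left(k^{2}\delta_{ij}+\frac{d-2}{d}k_{i}k_{j}\right)G(|s|),\quad
G(s)=\int_{0}^{\infty}du\,\Gamma(e^{(s+u)L}\Delta_{xy},e^{uL}\Delta_{xy}).
\end{equation}
This agrees with the formal expression in Ref.\ \cite{BMG11}, before the approximations made there.

The initial slope of $G$ can be found in closed form. In $G'(0^{+})$ the integrand is a total derivative, so $G'(0^{+})=-\Gamma(\Delta_{xy},\Delta_{xy})/2$. Write ${\bm g}=g_{n}\widehat{\bm\sigma}+{\bm g}_{t}$. Then $\D\Delta_{ij}$ is the traceless part of
\[
-\tfrac{1}{2}\left[(1-\alpha^{2})g_{n}^{2}\widehat{\bm\sigma}\widehat{\bm\sigma}+(1+\alpha)g_{n}(\widehat{\bm\sigma}{\bm g}_{t}+{\bm g}_{t}\widehat{\bm\sigma})\right].
\]
Isotropy gives $\sum_{ij}\Gamma(\Delta_{ij},\Delta_{ij})=(d-1)(d+2)\Gamma(\Delta_{xy},\Delta_{xy})$. Also, $B_{3}/B_{5}=(d+3)/4$ implies $\cav{g_{n}^{2}g_{t}^{2}}=(d-1)\cav{g_{n}^{4}}/4$. It follows that
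\begin{equation}
\label{4.5}
G'(0^{+})=-\frac{(1+\alpha)^{2}(d+2\theta^{2})}{32d(d+2)}\cav{g_{n}^{4}}.
\end{equation}

By reflection symmetry, the transverse velocity decouples at all orders,
\begin{equation}
\label{4.6}
\partial_{s}\delta\omega_{y}=\lambda_{\perp}(k)\delta\omega_{y}+W_{y},\qquad
\lambda_{\perp}=\frac{\zeta_{0}}{2}-\eta k^{2}+O(k^{4}),
\end{equation}
with $\lambda_{\perp}$ real and even in $k$. The first term of its noise beyond the Navier-Stokes order will be needed in Sec.\ \ref{s6}. Since $P_{0}c_{x}\R_{p}\Delta_{xy}=\eta(p)c_{y}$, Eq.\ (\ref{3.11}) gives
\begin{equation}
\label{4.7}
\Psi_{y}^{(2)}=\R_{p}c_{x}\R_{p}\Delta_{xy}+\frac{\eta(p)-\eta}{p-\zeta_{0}/2}\,c_{y}.
\end{equation}

\section{Langevin equation for the energy field}
\label{s5}

Introduce the function
\begin{equation}
\label{5.1}
J(c_{1})\equiv\left(L+\frac{\zeta_{0}}{2}\right)(1+a_{E})
=\frac{\zeta_{0}}{2}+\frac{3\zeta_{0}}{d}c_{1}^{2}-\frac{(1-\alpha^{2})B_{3}}{d}\int d{\bm c}_{2}\,\chi(c_{2})g^{3}.
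\end{equation}
All the $\xi_{\beta}$ annihilate it, so it is the energy component of $j$ at $k=0$. The treatment of the cooling rate in Ref.\ \cite{BMG11} amounts to setting $J=0$.

For isotropic $f$ one has $\xi_{2,x}[c_{x}f]=\xi_{1}[f]+(1+1/d)\xi_{3}[f]$. This equals $(d+2)/d$ for $f=a_{E}$ and vanishes for $f=\R_{p}J$. With $\Sigma_{x}\equiv[c^{2}-(d+2)/2]c_{x}$, the recursion then yields
\begin{align}
\label{5.2}
\Psi_{E}^{(0)}&=a_{E}+\R_{p}J,\qquad
\Psi_{E}^{(1)}=\R_{p}\left(\frac{2}{d}\Sigma_{x}+c_{x}\R_{p}J\right),\\
\label{5.3}
\Psi_{E}^{(2)}&=(p-L)^{-1}\left(c_{x}\Psi_{E}^{(1)}-\kappa_{\rho}-\kappa_{E}a_{E}\right).
\end{align}
The coefficients follow from Eq.\ (\ref{3.12}), using $\xi_{1}[a]=(1,{\bm 0},-1)$ and $\xi_{3}[a]=(0,{\bm 0},2)$:
\begin{equation}
\label{5.4}
\kappa_{E}=\tfrac{1}{2}\xi_{3}[c_{x}\Psi_{E}^{(1)}(-\zeta_{0}/2)],\qquad
\kappa_{\rho}=\kappa_{E}+\xi_{1}[c_{x}\Psi_{E}^{(1)}(0)].
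\end{equation}
They contain the two heat conductivities and the gradient corrections to the cooling rate \cite{BDKS98}. For $\alpha=1$, $\kappa_{E}=-\kappa_{\rho}=(2/d)\langle\Sigma_{x}\R_{0}\Sigma_{x}\rangle>0$.

To second order, the energy equation is
\begin{equation}
\label{5.5}
\partial_{s}\delta\epsilon+\frac{\zeta_{0}}{2}(\delta\epsilon+\delta\rho)+i\frac{d+2}{d}{\bm k}\cdot\delta{\bm\omega}+k^{2}(\kappa_{E}\delta\epsilon+\kappa_{\rho}\delta\rho)=\mathcal{E},
\end{equation}
and the spectrum of $\mathcal{E}$, with $p=i\Omega$, is
\begin{equation}
\label{5.6}
\Gamma(\Psi_{E}^{(0)},\Psi_{E}^{(0)*})+k^{2}\left[\Gamma(\Psi_{E}^{(1)},\Psi_{E}^{(1)*})-2\,\mathrm{Re}\,\Gamma(\Psi_{E}^{(0)},\Psi_{E}^{(2)*})\right]+O(k^{4}).
\end{equation}
The term with $\Psi_{E}^{(2)}$ includes the cross correlation discarded in Ref.\ \cite{BMG11}. The correlation of ${\bm W}$ with $\mathcal{E}$ vanishes at order $k$ by isotropy and at order $k^{2}$ by parity, as found there.

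According to Eq.\ (\ref{3.7}), the white part of the correlation of $\mathcal{E}$ is $A\,\delta(s)$ for all $k$, with
\[
A=\Gamma(a_{E},a_{E})=\frac{(1-\alpha^{2})^{2}}{2d^{2}}\cav{g_{n}^{4}}.
\]
The same collisional moment appears in Eq.\ (\ref{4.5}). Eliminating it gives the sum rule
\begin{equation}
\label{5.7}
A=\frac{16(d+2)(1-\alpha)^{2}}{d\,[d+2(1-\alpha)^{2}]}\,|G'(0^{+})|,
\end{equation}
which relates the energy noise to the random stress with no reference to the form of $\chi$.

The energy noise is not white even at $k=0$, where
\begin{equation}
\label{5.8}
\langle\mathcal{E}(s)\mathcal{E}(0)\rangle_{H}=A\,\delta(s)+\Gamma(e^{|s|L}J,a_{E})+\int_{0}^{\infty}du\,\Gamma(e^{(|s|+u)L}J,e^{uL}J).
\end{equation}
Let $\theta\rightarrow0$. By (B), $J/\theta$ tends to $J_{1}=-(2B_{3}/d)(1-P_{0})\int d{\bm c}_{2}\,\chi_{M}g^{3}$. The second term in Eq.\ (\ref{5.8}) is $o(\theta^{2})$, because $\cav{g_{n}^{2}\D\phi}=0$ for elastic collisions, by microscopic reversibility. The third is evaluated with Eq.\ (\ref{2.9}). The result is
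\begin{equation}
\label{5.9}
\lim_{\theta\rightarrow0}\theta^{-2}\langle\mathcal{E}(s)\mathcal{E}(0)\rangle_{H}=\frac{16\overline{\nu}}{d^{2}}\delta(s)+\langle J_{1}e^{|s|L}J_{1}\rangle_{\rm el},
\end{equation}
where the label ``el'' means that averages and operators are those for $\alpha=1$. The colored part is thus of the same order in $\theta$ as the white one. For the Sonine polynomial $S^{(2)}=c^{4}/2-(d+2)c^{2}/2+d(d+2)/8$, the standard Gaussian integrals \cite{vNE98} are $\langle J_{1}S^{(2)}\rangle_{\rm el}=-3\overline{\nu}/(8d)$ and $\langle S^{(2)}LS^{(2)}\rangle_{\rm el}=-(d-1)\overline{\nu}/2$. The Schwarz inequality then bounds the weight of the colored part,
\begin{equation}
\label{5.10}
2\langle J_{1}\R_{0}J_{1}\rangle_{\rm el}\geq\frac{9\overline{\nu}}{16d^{2}(d-1)}.
\end{equation}

In Ref.\ \cite{BMG11} the noise at $k=0$ is purely white, with an amplitude taken from Ref.\ \cite{BGMR04}. For small $\theta$ that amplitude is $(16\overline{\nu}\theta^{2}/d^{2})\{1+3/[32(d-1)]\}$. It violates Eq.\ (\ref{5.7}) at leading order, by the factor in braces.

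\section{Fluctuations in stable systems}
\label{s6}

The fields reach a stationary regime only if all the modes are damped. Fix any $r>1$ and consider the range
\begin{equation}
\label{6.1}
\frac{r\zeta_{0}}{2\min(\eta,\kappa_{E})_{\rm el}}<k^{2}\leq k_{1}^{2},\qquad\alpha>\alpha_{0},
\end{equation}
where $k_{1}>0$ is small and depends only on $r$ and $d$. For $l\geq2$, let $y^{[l]}$ be the stationary solution of Eq.\ (\ref{3.6}) when $\M$ is truncated after order $k^{l}$ and $\mathcal{N}$ after order $k^{l-1}$, the underlying noise $S$ being the same. Thus $l=2$, $3$, and $4$ are the Navier-Stokes, Burnett, and super-Burnett levels. It is proved in Appendix \ref{ApC} that the exact stationary solution $y$ satisfies $\langle|y|^{2}\rangle_{H}\leq C$ and
\begin{equation}
\label{6.2}
\langle|y(s)-y^{[l]}(s)|^{2}\rangle_{H}^{1/2}\leq C\left(\frac{k}{k_{0}}\right)^{l-1},
\end{equation}
with $C$ independent of $s$, $k$, $\alpha$, and $l$. By the Schwarz inequality, the same bound holds for the error in any correlation function of two hydrodynamic fields, at any time separation. When $k^{2}$ is of order $\theta$, the equations with $l=4$ have an error $O(\theta^{3/2})$, so they give all the corrections of order $\theta$ exactly.

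That $l=2$ is not enough is seen from the stationary variance $C_{\perp}(k)$ of the transverse velocity. Let $\phi_{s}=e^{sL_{k}}c_{y}$. Equation (\ref{2.9}) gives $\Gamma(\phi_{s},\phi_{s}^{*})=-\partial_{s}\langle|\phi_{s}|^{2}\rangle+T(\phi_{s},\phi_{s}^{*})$, and hence
\begin{equation}
\label{6.3}
C_{\perp}(k)=\int_{0}^{\infty}ds\,\Gamma(\phi_{s},\phi_{s}^{*})=\frac{1}{2}+\int_{0}^{\infty}ds\,T(\phi_{s},\phi_{s}^{*}).
\end{equation}
The same argument applies to the other fields. For $\alpha=1$ it shows that their equal-time correlations are independent of $k$. The $k$-dependent terms that the Navier-Stokes equations with colored noise produce in the elastic limit \cite{JRK23} are therefore canceled by the higher orders.

For $\alpha<1$, the mode is stable for $k>k_{c}$, where $\lambda_{\perp}(k_{c})=0$ and $k_{c}^{2}=\zeta_{0}/(2\eta)+O(\theta^{2})$. It is shown in Appendix \ref{ApD} that, uniformly for $k_{c}<k\leq k_{1}$,
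\begin{equation}
\label{6.4}
C_{\perp}(k)=\frac{1}{2}+\frac{\zeta_{0}/2+(\zeta_{0}\eta\tau+\mathcal{T})k^{2}+O(\theta k^{4})}{2|\lambda_{\perp}(k)|}.
\end{equation}
The coefficient $\mathcal{T}$, of order $\theta$, comes from the non-hydrodynamic velocity correlations,
\begin{equation}
\label{6.5}
\mathcal{T}\equiv T(f_{1},f_{1})-2T(c_{y},f_{2}),\qquad
f_{1}\equiv\R_{\zeta_{0}/2}\Delta_{xy},\qquad f_{2}\equiv\R_{\zeta_{0}/2}c_{x}f_{1}.
\end{equation}

A convenient measure of the departure from the Landau-Lifshitz theory is the critical amplitude
\begin{equation}
\label{6.6}
\mathcal{A}\equiv\lim_{k\rightarrow k_{c}^{+}}\frac{4|\lambda_{\perp}|C_{\perp}}{\zeta_{0}}=1+\zeta_{0}\tau+\frac{\mathcal{T}}{\eta}+O(\theta^{2}).
\end{equation}
It involves only the variance of the mode, its decay rate, and the cooling rate. The theory of Ref.\ \cite{vNEBO97} gives $\mathcal{A}=1$. The Navier-Stokes equations (\ref{4.3}) and (\ref{4.4}), with the exact $\eta$ and $G$, give at their own threshold (see Appendix \ref{ApD})
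\begin{equation}
\label{6.7}
\mathcal{A}_{NS}=\frac{2}{\eta}\int_{0}^{\infty}ds\,G(s)=1+\frac{\zeta_{0}\tau}{2}+\frac{\mathcal{T}}{\eta}+o(\theta).
\end{equation}
The quantity $\mathcal{A}_{NS}-1$ is the relative violation of the fluctuation-dissipation relation, and it is $O(\theta)$.

The elastic value of $\tau$ can be bounded. The moments $m_{l}=\langle\Delta_{xy}(-L)^{l}\Delta_{xy}\rangle_{\rm el}$ are log-convex in $l$, so $\tau=m_{-2}/m_{-1}\geq m_{0}/m_{1}$. Here $m_{0}=1/4$ and, by Eq.\ (\ref{4.5}), $m_{1}=\overline{\nu}/(d+2)$. Since $\zeta_{0}=2\overline{\nu}\theta/d+o(\theta)$,
\begin{equation}
\label{6.8}
\mathcal{A}-\mathcal{A}_{NS}=\frac{\zeta_{0}\tau}{2}+o(\theta)\geq\frac{d+2}{4d}(1-\alpha)+o(1-\alpha).
\end{equation}
The error of the Navier-Stokes order is therefore of first order in the inelasticity, however accurately its coefficients are computed.

As an illustration only, the lowest Sonine approximation (Appendix \ref{ApD}) turns Eq.\ (\ref{6.6}) into $\mathcal{A}-1\simeq\theta/2$ for disks and $13\theta/24$ for spheres. The expressions of Ref.\ \cite{BMG11} give $0$ and $\theta/6$ at this order.

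\section{Final remarks}
\label{s7}

The main result of this work is the set of Langevin equations (\ref{3.6})--(\ref{3.9}), together with the recursion (\ref{3.11})--(\ref{3.12}) and the error bound (\ref{6.2}). They confirm the qualitative picture of Ref.\ \cite{BMG11} and modify it in three respects.
\begin{enumerate}
\item No closure approximation is needed. At all orders in the gradients, the spectrum of the noise is a collisional average of a square, so it is nonnegative.
\item The intrinsic energy noise has a colored part of the same order in $1-\alpha$ as its white part. The white part is tied to the random stress by Eq.\ (\ref{5.7}).
\item In a stable system of size comparable to the critical one, the first inelastic correction to the Landau-Lifshitz theory requires terms beyond the Navier-Stokes order. The fourth order is sufficient.
\end{enumerate}

The finite closure has been proved for every $\alpha$, but the equality $n_{s}=d+2$ only for $\alpha>\alpha_{0}$. For stronger inelasticity, Secs.\ \ref{s4} and \ref{s5} are conditional on it. The values of $\alpha_{0}$ and $k_{0}$ have not been computed. Like the transport coefficients of elastic hard spheres, most coefficients are given in terms of solutions of integral equations, and the numbers at the end of Sec.\ \ref{s6} are only estimates. Finally, the linear Boltzmann-Langevin equation has been taken as the starting point, so the nonlinear couplings that matter very close to the instability of a finite system are not included.

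\appendix

\section{Slow part of the spectrum}
\label{ApA}

Write $L=(\zeta_{0}/2){\bm c}\cdot\partial_{\bm c}-\nu+K$, where $\nu(c_{1})=B_{1}\int d{\bm c}_{2}\,\chi(c_{2})g$ and
\begin{equation}
\label{a.1}
K\phi({\bm c}_{1})=\int d{\bm c}_{2}\,\chi(c_{2})\int d\widehat{\bm\sigma}\,\Theta(g_{n})g_{n}\left[\phi({\bm c}_{1}')+\phi({\bm c}_{2}')-\phi({\bm c}_{2})\right].
\end{equation}
Let $K_{+}$ be the same operator with the minus sign changed to plus. The function $\nu$ is convex and even, so $\nu\geq\nu_{0}\equiv B_{1}\langle c\rangle$. Jensen's inequality gives $\nu\geq B_{1}c$.

The first step is to show that, for every $\alpha$,
\begin{equation}
\label{a.2}
\zeta_{0}/2<\nu_{0}.
\end{equation}
Take $\phi=c$, the speed, in Eq.\ (\ref{2.4}). Momentum conservation gives $-\D c\leq c_{1}+c_{2}-|{\bm c}_{1}+{\bm c}_{2}|$. Since $g\leq c_{1}+c_{2}$,
\[
-g\,\D c\leq(c_{1}+c_{2})^{2}-|{\bm c}_{1}+{\bm c}_{2}|^{2}=2c_{1}c_{2}-2{\bm c}_{1}\cdot{\bm c}_{2},
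\]
with strict inequality almost everywhere. Averaging gives $\zeta_{0}\langle c\rangle<2B_{1}\langle c\rangle^{2}$, which is Eq.\ (\ref{a.2}).

Next fix $q>2$ and $\gamma_{*}\in(\zeta_{0}/2,\nu_{0})$, and let $w=1+(c/c_{0})^{q}$. Then ${\bm c}\cdot\partial_{\bm c}w\leq q\nu w/(B_{1}c_{0})$. By dominated convergence, as $c\rightarrow\infty$,
\begin{equation}
\label{a.3}
\frac{K_{+}w}{\nu w}\rightarrow\varrho_{q}\equiv\frac{1}{B_{1}}\int d\widehat{\bm\sigma}\,\Theta(x)x\left\{[1-b(2-b)x^{2}]^{q/2}+(b^{2}x^{2})^{q/2}\right\},
\end{equation}
where $b=(1+\alpha)/2$ and $x=\widehat{\bm\sigma}\cdot{\bm c}/c$. The two numbers raised to $q/2$ add up to $1-2b(1-b)x^{2}\leq1$. Hence $\varrho_{q}<1$, uniformly in $\alpha$. Choose $1/c_{0}$ and $\delta>0$ so small that
\[
\frac{q\zeta_{0}}{2B_{1}c_{0}}+(1+\delta)\delta<\min\left\{1-\frac{\gamma_{*}}{\nu_{0}},\,1-(1+\delta)\varrho_{q}\right\}.
\]
Let $0\leq\vartheta({\bm c})\leq1$ be continuous, of compact support, and equal to $1$ on a large enough ball. Then, for all ${\bm c}$,
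\begin{equation}
\label{a.4}
\frac{\zeta_{0}}{2}{\bm c}\cdot\partial_{\bm c}w-\nu w+(1+\delta)H_{+}w\leq-\gamma_{*}w,\qquad H_{+}\equiv(1-\vartheta)K_{+}+\delta\,\nu.
\end{equation}

The semigroup $V_{k}(s)$ generated by $L_{k}-\vartheta K$ is the sum of the terms
\begin{align*}
V^{0}(s)\phi({\bm c})&=\exp\left[-\int_{0}^{s}du\,\nu(e^{\zeta_{0}u/2}c)\right]\phi(e^{\zeta_{0}s/2}{\bm c}),\\
V^{l}(s)&=\int_{0}^{s}du\,V^{0}(u)\left[(1-\vartheta)K-ikc_{x}\right]V^{l-1}(s-u).
\end{align*}
For complex $|k|\leq\delta B_{1}$, the operator in the last bracket is dominated by $H_{+}$. Integration of Eq.\ (\ref{a.4}) along the characteristics gives
\[
V^{0}(s)w+(1+\delta)\int_{0}^{s}du\,e^{-\gamma_{*}(s-u)}V^{0}(u)H_{+}w\leq e^{-\gamma_{*}s}w.
\]
By induction, $|\phi|\leq w$ implies $|V^{l}(s)\phi|\leq(1+\delta)^{-l}e^{-\gamma_{*}s}w$. The series thus converges in operator norm, is analytic in $k$, and obeys
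\begin{equation}
\label{a.5}
\|V_{k}(s)\|\leq Ce^{-\gamma_{*}s}.
\end{equation}
Each term is continuous in $(s,{\bm c})$. One may choose $\delta$ and $\vartheta$ so that the bound also holds for an exponent $q'\in(2,q)$. Since $X_{q'}$ is dense in $X_{q}$, it follows that $V_{k}(s)$ is strongly continuous on $X_{q}$.

The following fact will be used to treat $\vartheta K$. Suppose that maps into $\mathbb{R}^{d}$ converge locally in $C^{1}$ to a map of rank $d$ almost everywhere, and that densities on their domain converge in $L^{1}$. Then the image measures converge in total variation. Indeed, up to an arbitrarily small error in $L^{1}$, the limit density is a finite sum of continuous functions, each supported where the map can replace $d$ of the coordinates. For these the claim follows by changing variables.

The maps $({\bm c}_{2},\widehat{\bm\sigma})\mapsto{\bm c}_{1}'$ and $({\bm c}_{2},\widehat{\bm\sigma})\mapsto{\bm c}_{2}'$ have rank $d$ when $g_{n}g_{t}\neq0$. The kernel of $K$ is then continuous in ${\bm c}_{1}$ in total variation. This remains true with polynomial weights, because $\chi$ has all its moments. By the Arzel\`a-Ascoli theorem, $\vartheta K$ is compact. So is
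\begin{equation}
\label{a.6}
e^{sL_{k}}-V_{k}(s)=\int_{0}^{s}du\,V_{k}(s-u)\,\vartheta K\,e^{uL_{k}},
\end{equation}
and iteration of this equation shows that $e^{sL_{k}}$ is analytic in $k$.

By Eqs.\ (\ref{a.5}) and (\ref{a.6}), the essential spectral radius of $e^{L}$ is at most $e^{-\gamma_{*}}$. For any $\gamma<\gamma_{*}$, the spectrum of $L$ with real part at least $-\gamma$ is then a finite set of eigenvalues of finite multiplicity, and their exponentials are the spectrum of $e^{L}$ of modulus at least $e^{-\gamma}$ (Ref.\ \cite{EN00}, Chap.\ IV). Take $\gamma>\zeta_{0}/2$ such that no eigenvalue has its real part in $[-\gamma,-\zeta_{0}/2)$. The circle of radius $e^{-\gamma}$ is free of spectrum of $e^{L}$, and hence of $e^{L_{k}}$ for small $|k|$. The spectral projection $P_{k}$ for its exterior is analytic and has constant rank. Cauchy's formula on the circle, applied to the powers of $e^{L_{k}}$, gives Eq.\ (\ref{3.3}). This proves (A).

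The projections $P_{0}$ for different $q$ agree on the smaller space, which is dense, and they have finite rank. Their range is therefore the same for all $q>2$. In particular, the functions appended to $a$ in Sec.\ \ref{s3} belong to $X_{3}$, so that $L_{k}a\in X_{4}$.

\section{Elastic limit}
\label{ApB}

\subsection{Convergence of the distribution}

For spheres this is contained in Ref.\ \cite{MM09}. The argument below covers disks as well. The integral $\int d\widehat{\bm\sigma}\,\Theta(g_{n})g_{n}\D c^{q}$ is continuous and homogeneous of degree $q+1$ in the velocities. At ${\bm c}_{2}=0$ it equals $-B_{1}(1-\varrho_{q})c_{1}^{q+1}$. For $q>2$ it therefore obeys the Povzner-type bound (compare Ref.\ \cite{BGP04})
\[
\int d\widehat{\bm\sigma}\,\Theta(g_{n})g_{n}\D c^{q}\leq-C^{-1}(c_{1}^{q+1}+c_{2}^{q+1})+C(c_{1}^{q}c_{2}+c_{1}c_{2}^{q}).
\]
Equation (\ref{2.4}) then gives $\langle c^{q+1}\rangle\leq C(1+\theta\langle c^{3}\rangle)\langle c^{q}\rangle$. Take $q=3$ and use $\langle c^{3}\rangle^{2}\leq(d/2)\langle c^{4}\rangle$. For small $\theta$ this bounds $\langle c^{4}\rangle$, and then every moment, uniformly in $\alpha$. Consequently $\zeta_{0}=O(\theta)$, and $\nu_{0}$ is bounded away from zero.

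Consider a sequence $\alpha\rightarrow1$ along which $\chi$ converges weakly as a measure. By isotropy, the gain term $Q^{+}$ of the Boltzmann equation is a mixture, over the speeds $c_{1}$ and $c_{2}$, of image measures under $(\widehat{\bm c}_{1},\widehat{\bm c}_{2},\widehat{\bm\sigma})\mapsto{\bm c}_{1}'$. This map has rank $d$ almost everywhere, unless $c_{1}=c_{2}=0$, where the weight $g_{n}$ vanishes. By the fact stated in Appendix \ref{ApA}, the images are continuous $L^{1}$-valued functions of $(c_{1},c_{2},\alpha)$. Hence $Q^{+}$ converges in $L^{1}$. Equation (\ref{2.4}) is equivalent to $\chi=\int_{0}^{\infty}ds\,V^{0}(s)^{\sf T}Q^{+}$, so $\chi$ converges in $L^{1}$ too. The limit solves the elastic equation $\nu\chi=Q^{+}$.

In an elastic collision $c_{1}'^{2}=c_{1}^{2}(1-x_{1}^{2})+c_{2}^{2}x_{2}^{2}$, where $x_{i}=\widehat{\bm c}_{i}\cdot\widehat{\bm\sigma}$. For uniformly distributed directions, the $x_{i}^{2}$ are independent and have densities in $L^{3/2}$. Including the weight $g_{n}\leq c_{1}+c_{2}$, the density of $c_{1}'^{2}$ has $L^{3/2}$ norm at most $C\max(c_{1},c_{2})^{1/3}$. The limit distribution of $c^{2}$ is thus in $L^{3/2}$, and $\langle\nu|\ln\chi|\rangle$ is finite. The $H$ theorem identifies the limit as $\chi_{M}$. The moment bounds extend the convergence to polynomial weights.

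\subsection{Number of slow modes}

For $\alpha=1$, $L$ is symmetric with respect to $\chi_{M}$ and $2\langle\phi^{*}L\phi\rangle=-\Gamma(\phi,\phi^{*})$. This vanishes only for the collision invariants, so $n_{s}=d+2$. Let $\gamma$ be the constant given by (A) in this case. The remaining argument is the usual one for collectively compact operators \cite{An71}.

For $\alpha$ near $1$, the quantities $\gamma_{*}$, $c_{0}$, $\delta$, and $\vartheta$ can be kept fixed. As $\alpha\rightarrow1$, $\vartheta K$ converges in norm, again by the fact on image measures. Each $V^{l}(s)\phi$ converges locally uniformly, so the bound for the exponent $q'$ shows that $V_{k}(s)$ converges strongly. The same follows for $e^{sL_{k}}$. Choose $s_{0}$ with $\|V_{0}(s_{0})\|\leq e^{-\gamma s_{0}}/2$, and write $U_{\alpha}=e^{s_{0}L}=V_{0}(s_{0})+Z_{\alpha}$. By Eq.\ (\ref{a.6}), $Z_{\alpha}\phi_{\alpha}$ has a convergent subsequence whenever $\phi_{\alpha}$ is bounded.

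Suppose that $(z_{\alpha}-U_{\alpha})\phi_{\alpha}\rightarrow0$, with $|z_{\alpha}|=e^{-\gamma s_{0}}$ and $\|\phi_{\alpha}\|=1$. Then $\phi_{\alpha}=[z_{\alpha}-V_{0}(s_{0})]^{-1}Z_{\alpha}\phi_{\alpha}+o(1)$. A subsequence converges to an eigenfunction of $U_{1}$ with eigenvalue on the circle $|z|=e^{-\gamma s_{0}}$, which is impossible. By the Fredholm alternative, $(z-U_{\alpha})^{-1}$ exists and is uniformly bounded on that circle. The projection $P^{\alpha}$ for its exterior then converges strongly, so its rank is eventually at least $d+2$.

The projection can be written as
\[
P^{\alpha}=-\frac{1}{2\pi i}\oint dz\,[z-V_{0}(s_{0})]^{-1}Z_{\alpha}(z-U_{\alpha})^{-1}.
\]
Hence unit vectors $\phi_{\alpha}$ in its range have convergent subsequences. If the rank exceeded $d+2$, they could be chosen with $P^{1}\phi_{\alpha}=0$. Their limit would satisfy $\phi=\lim P^{\alpha}\phi_{\alpha}=P^{1}\phi=0$, a contradiction. Thus $n_{s}=d+2$. Finally, $\|e^{s_{0}L_{k}}-e^{s_{0}L}\|\leq C|k|$ uniformly in $\alpha$. The resolvent bound and the strong convergence therefore persist for $|k|\leq k_{0}$, with $k_{0}$ independent of $\alpha$.

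\subsection{Size of the velocity correlations}

Let $h=\chi-\chi_{M}$ and $\|h\|_{q}=\int d{\bm c}\,|h|(1+c^{q})$. A subscript on $\cav{\cdots}$ will indicate the function that replaces $\chi$. Changing to postcollisional variables, for $F$ of polynomial growth,
\begin{align}
\label{b.1}
\cav{F({\bm c}_{1}',{\bm c}_{2}')-F({\bm c}_{1},{\bm c}_{2})}_{\chi_{M}}
&=\cav{F\,[\alpha^{-2}e^{-(1-\alpha^{2})g_{n}^{2}/(2\alpha^{2})}-1]}_{\chi_{M}}\nonumber\\
&=\theta\cav{F\,(2-g_{n}^{2})}_{\chi_{M}}+O(\theta^{2}).
\end{align}
Equation (\ref{2.4}) can be rearranged as
\begin{equation}
\label{b.2}
-\int d{\bm c}\,hL\phi=\tfrac{1}{2}\cav{\D\phi}_{\chi_{M}}+\frac{\zeta_{0}}{2}\int d{\bm c}\,\chi_{M}(2c^{2}-d)\phi-\tfrac{1}{2}\cav{\D\phi}_{h}.
\end{equation}
Take $\phi=\R_{0}f$ with $\|f\|=1$. The left hand side becomes $\int d{\bm c}\,h(1-P_{0})f$. Since $\int d{\bm c}\,ha=0$ and $P_{0}a\rightarrow a$, the part with $P_{0}$ is $o(\|h\|_{q})$. On the right, the first two terms are $O(\theta)$, and the last is at most $C\|h\|_{q}\|h\|_{q+1}=o(\|h\|_{q})$. The supremum over $f$ gives $\|h\|_{q}=O(\theta)$, for any fixed $q$. Inserting $\chi=\chi_{M}+h$ in Eq.\ (\ref{2.10}) and using Eq.\ (\ref{b.1}) proves Eq.\ (\ref{3.4}). This completes the proof of (B).

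Dividing Eq.\ (\ref{b.2}) by $\theta$ also shows that $\theta^{-1}\int d{\bm c}\,hf\rightarrow\langle\varphi f\rangle_{\rm el}$, where $\varphi$ is the elastic $\R_{0}$ applied to $\int d{\bm c}_{2}\,\chi_{M}(2B_{1}g-B_{3}g^{3})$. Therefore
\begin{equation}
\label{b.3}
\lim_{\theta\rightarrow0}\theta^{-1}T(\phi,\psi)=\cav{\phi({\bm c}_{1})\psi({\bm c}_{2})(2-g_{n}^{2}+\D\varphi)}_{\rm el}.
\end{equation}
This expresses the leading order of $\mathcal{T}$ in terms of elastic quantities alone.

\section{Derivation of Eq.\ (\protect\ref{6.2})}
\label{ApC}

Let $\M^{[l]}$ and $\Psi^{[l]}$ be the truncated drift and noise function. For $k\leq k_{0}/2$ and imaginary $p$, Cauchy's estimates give
\begin{equation}
\label{c.1}
\|\M-\M^{[l]}\|\leq C(k/k_{0})^{l+1},\qquad\|\Psi-\Psi^{[l]}\|\leq C(k/k_{0})^{l}.
\end{equation}
In the range (\ref{6.1}), $\theta\leq Ck^{2}$. The longitudinal blocks of $\M$ and $\M^{[l]}$ are then $-ik[\M^{(1)}+O(k)]$. In this block $\M^{(1)}$ is independent of $\alpha$ and has the simple eigenvalues $0$ and $\pm[(d+2)/(2d)]^{1/2}$. The blocks can therefore be diagonalized by matrices that are uniformly bounded, together with their inverses. First order perturbation theory applied to Eqs.\ (\ref{4.3}) and (\ref{5.5}) gives, up to $O(k^{3})$, the real parts of the shear, heat, and sound eigenvalues:
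\[
\frac{\zeta_{0}}{2}-\eta k^{2},\qquad
\frac{d}{d+2}\left(\frac{\zeta_{0}}{2}+\kappa_{\rho}k^{2}\right),\qquad
-\frac{d\zeta_{0}}{4(d+2)}-\frac{k^{2}}{2}\left[\frac{2(d-1)}{d}\eta+\kappa_{E}+\frac{d\kappa_{\rho}}{d+2}\right].
\]
For small $k_{1}$ the coefficients are close to their elastic values, for which $\eta>0$ and $\kappa_{\rho}=-\kappa_{E}<0$. By Eq.\ (\ref{6.1}), all three real parts are at most $-k^{2}/C$. Consequently, for $p=i\Omega$,
\begin{equation}
\label{c.2}
\|(p-\M)^{-1}\|\leq\frac{C}{k^{2}},\qquad\int d\Omega\,\|(p-\M)^{-1}\|^{2}\leq\frac{C}{k^{2}},
\end{equation}
and likewise for $\M^{[l]}$.

Define the seminorm $|\Phi|_{\Gamma}^{2}=\sum_{\mu}\Gamma(\Phi_{\mu},\Phi_{\mu}^{*})$. A stationary linear functional of $S$ with transfer function $\Phi(p)$ has mean square $(2\pi)^{-1}\int d\Omega\,|\Phi|_{\Gamma}^{2}$. For $y$, the transfer function is $(p-\M)^{-1}\Psi$. Since $|a|_{\Gamma}=O(\theta)$ and $\|j\|\leq C(k+\theta)$, one has $|\Psi|_{\Gamma}\leq Ck$. Equation (\ref{c.2}) then gives $\langle|y|^{2}\rangle_{H}\leq C$. For $y-y^{[l]}$, the transfer function is
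\[
(p-\M^{[l]})^{-1}\left[(\M-\M^{[l]})(p-\M)^{-1}\Psi+\Psi-\Psi^{[l]}\right].
\]
By Eqs.\ (\ref{c.1}) and (\ref{c.2}), the seminorm of the bracket is at most $C(k/k_{0})^{l}$. The frequency integral adds a factor $C/k$ to the root mean square, and Eq.\ (\ref{6.2}) follows.

\section{Derivation of Eqs.\ (\protect\ref{6.4}) and (\protect\ref{6.7})}
\label{ApD}

Split $c_{y}=\psi+f$, with $\psi=P_{k}c_{y}$. Then $j_{y}=(L_{k}-\lambda_{\perp})f$, and Eq.\ (\ref{3.9}) gives $\Psi_{y}(k,\lambda_{\perp})=c_{y}-f=\psi$. From Eqs.\ (\ref{4.1}) and (\ref{4.7}),
\begin{equation}
\label{d.1}
\psi=(1+\eta\tau k^{2})c_{y}-ikf_{1}-k^{2}f_{2}+O(k^{3}).
\end{equation}
Because $\Gamma(c_{y},c_{y})=0$, Eq.\ (\ref{2.9}) gives $T(c_{y},c_{y})=\zeta_{0}/2$. Odd powers of $k$ drop out of $T(\psi,\psi^{*})$ by parity. Using Eq.\ (\ref{3.4}) for the remainder,
\begin{equation}
\label{d.2}
T(\psi,\psi^{*})=\frac{\zeta_{0}}{2}+(\zeta_{0}\eta\tau+\mathcal{T})k^{2}+O(\theta k^{4}).
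\end{equation}
Now insert $\phi_{s}=e^{\lambda_{\perp}s}\psi+e^{sL_{k}}f$ in Eq.\ (\ref{6.3}). The term quadratic in $\psi$ is $T(\psi,\psi^{*})/(2|\lambda_{\perp}|)$. The others are $O(\theta k^{2})$, since $e^{sL_{k}}f=ike^{sL}f_{1}+O(k^{2}e^{-\gamma s})$ and $T(c_{y},e^{sL}f_{1})=0$ by parity. As $|\lambda_{\perp}|\leq Ck^{2}$, they can be absorbed in the remainder of Eq.\ (\ref{6.4}).

At Navier-Stokes order the threshold is $k^{2}=\zeta_{0}/(2\eta)$. There, $2|\lambda_{\perp}|C_{\perp}$ tends to the spectrum of the noise at zero frequency, so
\[
\eta\mathcal{A}_{NS}=2\int_{0}^{\infty}ds\,G(s)=\Gamma(\R_{0}\Delta_{xy},\R_{0}\Delta_{xy}).
\]
The resolvent identity gives $\R_{0}\Delta_{xy}=f_{1}+(\zeta_{0}/2)\R_{0}f_{1}$. In the elastic limit, $\Gamma(f_{1},\R_{0}f_{1})=2\langle f_{1}^{2}\rangle=\eta\tau$. Thus
\begin{equation}
\label{d.3}
\eta\mathcal{A}_{NS}=\Gamma(f_{1},f_{1})+\zeta_{0}\eta\tau+o(\theta).
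\end{equation}
The functions $f_{1}$ and $f_{2}$ satisfy $Lf_{1}=\zeta_{0}f_{1}/2-\Delta_{xy}$ and $Lf_{2}=\zeta_{0}f_{2}/2-c_{x}f_{1}+\eta c_{y}$. Equation (\ref{2.9}) then yields
\begin{align}
\label{d.4}
\Gamma(f_{1},f_{1})&=2\langle f_{1}\Delta_{xy}\rangle-\zeta_{0}\langle f_{1}^{2}\rangle+T(f_{1},f_{1}),\\
\label{d.5}
0=\Gamma(c_{y},f_{2})&=\langle f_{1}\Delta_{xy}\rangle-\frac{\eta}{2}-\zeta_{0}\langle c_{y}f_{2}\rangle+T(c_{y},f_{2}).
\end{align}
Since $\langle c_{y}f_{2}\rangle$ vanishes in the elastic limit, $\Gamma(f_{1},f_{1})=\eta+\mathcal{T}-\zeta_{0}\eta\tau/2+o(\theta)$. Together with Eq.\ (\ref{d.3}), this is Eq.\ (\ref{6.7}).

The estimate quoted at the end of Sec.\ \ref{s6}, which is not used elsewhere, is obtained as follows. By Eq.\ (\ref{d.5}), $\mathcal{T}=T(f_{1},f_{1})+2\langle f_{1}\Delta_{xy}\rangle-\eta+o(\theta)$. Take $f_{1}\simeq\tau\Delta_{xy}$ with $\tau\simeq(d+2)/(4\overline{\nu})$, and $\chi\simeq\chi_{M}(1+a_{2}S^{(2)})$ with $a_{2}\simeq-\theta/[2(d-1)]$ \cite{vNE98}. Then $\eta\simeq\tau/2$ and $2\langle f_{1}\Delta_{xy}\rangle\simeq\eta(1+a_{2})$. The Gaussian integrals in Eq.\ (\ref{b.3}) give $T(\Delta_{xy},\Delta_{xy})\simeq-\overline{\nu}(\theta+2a_{2})/[2d(d+2)]$. Hence
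\begin{equation}
\label{d.6}
\frac{\mathcal{T}}{\eta}\simeq-\frac{3d-2}{4d(d-1)}\,\theta,\qquad
\mathcal{A}\simeq1+\frac{2d^{2}-d-2}{4d(d-1)}\,\theta.
\end{equation}
The expressions of Ref.\ \cite{BMG11} give instead $1+a_{2}+(d+2)\theta/(4d)$ to first order.

\end{document}
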